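\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Short Proof of the Fake Degree Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\small We recall what fake degrees are, describe the symmetry to be
proved, and compare our argument with the earlier ones.}
\vskip3mm

Let $V$ be a Hermitian vector space of dimension $n$ and let
$W\subset U(V)$ be a \emph{finite complex reflection group}, that is, a
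finite group generated by elements whose fixed space is a hyperplane.
It acts on the polynomial ring $P=\bigoplus_d P_d$ of $V$ by
$(wp)(v)=p(w^{-1}v)$. The \emph{coinvariant algebra}
$RW=\bigoplus_d RW_d$ is the quotient of $P$ by the ideal generated by
the invariants without constant term.

\begin{thm}[Shephard--Todd \cite{ST}, Chevalley \cite{Ch}]\label{thm:st}
The ring $P^W$ is a polynomial ring on $n$ homogeneous generators, of
degrees $d_1,\dots,d_n$ say, and $P\simeq P^W\otimes RW$ as graded
representations of $W$.
\end{thm}

\begin{defn}
For a finite dimensional representation $(\tau,E)$ of $W$, put
$F_\tau(T)=\sum_d\dim\Hom_W(E,RW_d)\,T^d$. We call $F_\tau$ the
\emph{fake degree} of $\tau$. (In \cite{O2} this polynomial is also
written $F_\tau$, but the name is attached to $F_{\tau^*}$.)
\end{defn}

By Theorem~\ref{thm:st},
\begin{equation}\label{eq:fake}
F_\tau(T)=\prod_{i=1}^n(1-T^{d_i})\,\sum_d\dim\Hom_W(E,P_d)\,T^d .
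\end{equation}

Beynon and Lusztig \cite{BL} found by computation that the fake degrees
of a Weyl group are palindromic, up to an involution of the set of
irreducible characters. Opdam \cite{O1} explained this by means of the
Knizhnik--Zamolodchikov (KZ) equations, and Malle \cite{M} observed, case
by case, an analogue for complex reflection groups. The general statement
behind these facts is Opdam's \emph{fake degree symmetry}
\cite[Theorem~4.2]{O2}. It says that for certain parameters $k_b$ and
linear characters $\chi_b$, the monodromy $\tau(k_b)$ of the KZ equations
with values in an irreducible $\tau$ satisfies
\[
F_{\chi_b\otimes\tau(k_b)}(T)=T^{N(\tau,b)}F_\tau(T),
\]
with an explicit exponent. The purpose of this note is to give a short
proof, for all $W$, $\tau$ and $b$ (Theorem~\ref{thm:main}).

We know of two earlier proofs. Opdam pairs the solutions of the KZ
equations with polynomial covariants, and shows that this produces a
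``minimal matrix''. He needs a formula for the sum of the exponents of
$\tau$, the theory of minimal matrices and their determinants, series
solutions near a hyperplane for generic parameters followed by a limit
in the parameters, generators of the pure braid group, and a growth
argument for rationality. Berest and Chalykh \cite[\S8.3]{BC} deduce the
theorem from their description of quasi-invariants as standard modules
of the rational Cherednik algebra; see also Griffeth \cite[\S3]{Gr}.
Their deduction is brief, but it rests on the semisimplicity of category
$\mathcal O$ at integral parameters, and thereby on \cite{GGOR}.

We keep Opdam's pairing and his computation of the degree shift, and
replace the rest by a criterion (Proposition~\ref{prop}): \emph{an
equivariant rational map with poles on the reflection hyperplanes is a
polynomial exactly when all its covariant derivatives of high order
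vanish.} The criterion comes from comparing leading terms along one
hyperplane. It gives the rationality of the solutions and the identity
between fake degrees together. Besides \eqref{eq:fake}, the proof uses
only the existence and uniqueness theorem for integrable linear systems.

Two of our ideas have precedents in \cite{BC}. The shift functors of
\cite[\S7.1]{BC} also select a submodule of a localized module by a
nilpotence condition. And the reordering of factors in \eqref{eq:factor}
below is the rank one form of the invariance of the spherical Cherednik
algebra under permutations of its parameters; see
\cite[Proposition~5.4]{BC} and \cite[\S3]{Gr}. No result of these papers
is used.

\section{Knizhnik--Zamolodchikov equations}

{\small This section defines $\tau(k)$, $k_b$ and $\chi_b$, and isolates
the property of $k_b$ on which the proof depends.}
\vskip3mm

Let $\A$ be the set of reflection hyperplanes, $\mathcal C$ the set of
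$W$-orbits in $\A$, and $V^\reg$ the complement in $V$ of the union of the
hyperplanes. Functions on $\mathcal C$ are also viewed as functions on
$\A$. For $H\in\A$ choose a linear form $\alpha_H$ with kernel $H$. The
pointwise stabilizer $W_H$ of $H$ is cyclic, of order $e_H$ say, and
$\alpha_H(wv)=\det(w)\alpha_H(v)$ for $w\in W_H$.

Fix a representation $(\tau,E)$. The idempotent
$\varepsilon_j(H)=e_H^{-1}\sum_{w\in W_H}\det(w)^jw$ projects $E$ onto the
subspace $E_{H,j}$ on which $W_H$ acts by $\det^{-j}$. Put
$n^\tau_{H,j}=\dim E_{H,j}$.

Given complex numbers $k=(k_{C,j})$, with $C\in\mathcal C$ and
$0\le j<e_C$, put
\[
a_H=\sum_{j=0}^{e_H-1}e_Hk_{H,j}\,\varepsilon_j(H),\qquad
\omega(\xi)=\sum_{H\in\A}\frac{\alpha_H(\xi)}{\alpha_H}\,a_H
\quad(\xi\in V).
\]
The \emph{KZ equations} for an $E$-valued function $s$ on $V^\reg$ are
\begin{equation}\label{eq:kz}
\partial_\xi s+\omega(\xi)s=0\qquad(\xi\in V).
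\end{equation}
Since $wa_Hw^{-1}=a_{wH}$, we have
$w\,\omega(\xi)(v)\,w^{-1}=\omega(w\xi)(wv)$. So \eqref{eq:kz} is invariant
under the action
\begin{equation}\label{eq:action}
(ws)(v)=\tau(w)\,s(w^{-1}v).
\end{equation}
The next fact is standard (see \cite{BMR}, \cite{O2}, where the argument
of Kohno is used). We include a proof for completeness.

\begin{lem}\label{lem:int}
The system \eqref{eq:kz} is integrable.
\end{lem}

\begin{proof}
The forms $d\alpha_H/\alpha_H$ are closed, so we must show that
$[\omega(\xi),\omega(\eta)]=0$. This bracket is homogeneous of degree $-2$,
so it is enough to see that it has no pole along any $H\in\A$. It is
alternating in $\xi,\eta$, so we may assume $\eta\in H$. Then
$\omega(\eta)$ is regular along $H$. Its values on $H$ commute with $W_H$,
hence with $a_H$, and the pole of $\omega(\xi)$ cancels in the bracket.
\end{proof}

Thus a local solution is determined by its value at a point, this value is
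arbitrary, and every local solution continues along every path in
$V^\reg$.

\begin{defn}\label{defn:tauk}
By \eqref{eq:action}, the solutions of \eqref{eq:kz} form a local system on
$W\backslash V^\reg$. Its monodromy representation is denoted by $\tau(k)$.
If all solutions are single valued on $V^\reg$, then $\tau(k)$ factors
through $W$, and it is the representation \eqref{eq:action} on the space
of solutions. In particular $\tau(0)=\tau$.
\end{defn}

Now choose integers $b=(b_C)_{C\in\mathcal C}$ with $0\le b_C<e_C$, and put
\[
(k_b)_{C,j}=\begin{cases}0&\text{if }j<b_C,\\ 1&\text{if }j\ge b_C,\end{cases}
\qquad\qquad \pi_b=\prod_{H\in\A}\alpha_H^{\,e_H-b_H}.
\]
Let $\chi_b$ be the character by which $W$ acts on $\C\pi_b$. A function $s$
solves \eqref{eq:kz} with $k=k_b$ if and only if $u=\pi_bs$ solves
\begin{equation}\label{eq:u}
\partial_\xi u=\sum_{H\in\A}\frac{\alpha_H(\xi)}{\alpha_H}\,A_Hu,
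\qquad\text{where }A_H=e_H-b_H-a_H .
\end{equation}
The element $A_H$ acts on $E_{H,j}$ by the scalar
\[
c_{H,j}=\begin{cases}e_H-b_H&\text{if }0\le j<b_H,\\
-b_H&\text{if }b_H\le j<e_H.\end{cases}
\]
Extend $c_{H,j}$ to all $j\in\Z$ with period $e_H$, and put
$\lambda_H(m)=m+c_{H,m}$. For $0\le j<e_H$, the number $\lambda_H(j)$ is the
remainder of $j-b_H$ modulo $e_H$. Also
$\lambda_H(m+e_H)=\lambda_H(m)+e_H$. Hence
\begin{equation}\label{eq:perm}
\lambda_H\text{ permutes }\{0,\dots,e_H-1\},\quad\text{and}\quad
\lambda_H(m)<0\text{ for }m<0 .
\end{equation}

\section{Polynomial covariants}

{\small We characterize the polynomial covariants among the rational ones
by their pairings with the solutions of \eqref{eq:u}.}
\vskip3mm

Let $P^\reg$ be the ring obtained from $P$ by inverting the $\alpha_H$. We
regard $M=P^\reg\otimes E^*$ as a space of $E^*$-valued functions, on which
$W$ acts as in \eqref{eq:action}. Define operators on $M$ by
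\[
D_\xi=\partial_\xi+\sum_{H\in\A}\frac{\alpha_H(\xi)}{\alpha_H}\,A_H^{t}
\qquad(\xi\in V),
\]
where $A_H^t$ is the transpose of the action of $A_H$ on $E$. They are
homogeneous of degree $-1$, and $wD_\xi w^{-1}=D_{w\xi}$. For $f\in M$ and
any local solution $u$ of \eqref{eq:u},
\begin{equation}\label{eq:pair}
\langle D_\xi f,u\rangle=\partial_\xi\langle f,u\rangle .
\end{equation}
The values of the solutions span $E$ at every point, so \eqref{eq:pair}
shows that the $D_\xi$ commute.

Fix $H\in\A$, and drop the index $H$ from $\alpha_H$, $e_H$ and
$\lambda_H$. Let $\nu$ be the vector orthogonal to $H$ with $\alpha(\nu)=1$.
Write $\ord f$ for the order of vanishing of $f\in M$ along $H$; it is
negative if $f$ has a pole there.

\begin{lem}\label{lem:local}
Let $f\in M$ be $W_H$-invariant and let $\eta\in H$. Then $D_\eta f$ and
$D_\nu^ef$ are $W_H$-invariant, and:
\begin{enumerate}
\item[\rm(i)] if $\ord f\ge0$, then $\ord D_\eta f\ge0$ and
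$\ord D_\nu^ef\ge0$;
\item[\rm(ii)] if $\ord f<0$, then $\ord D_\nu^ef=\ord f-e$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in W_H$ we have $w\eta=\eta$ and $w\nu=\det(w)\nu$. This gives the
invariance, and shows that $\theta=\alpha D_\nu$ commutes with $W_H$. The
claim about $D_\eta$ in (i) holds because $\alpha(\eta)=0$.

Write $f=\alpha^mg$ with $\ord g\ge0$. The invariance of $f$ gives
$w\cdot g(v)=\det(w)^mg(v)$ for $w\in W_H$ and generic $v\in H$. So $g|_H$
takes its values in the summand of $E^*$ dual to $E_{H,m}$, on which
$A_H^t$ acts by $c_{H,m}$. Now $\theta$ is the sum of
$\alpha\partial_\nu+A_H^t$ and a matrix vanishing along $H$. Hence, for every
$W_H$-invariant $f$,
\begin{equation}\label{eq:lead}
\ord f\ge m\quad\Longrightarrow\quad \ord\,(\theta-\lambda(m))f\ge m+1 .
\end{equation}
From $[D_\nu,\alpha]=1$ and \eqref{eq:perm} we get
\begin{equation}\label{eq:factor}
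\alpha^eD_\nu^e=\prod_{i=0}^{e-1}(\theta-i)
=\prod_{j=0}^{e-1}(\theta-\lambda(j)).
\end{equation}
If $\ord f\ge0$, apply the factors of the second product in the order
$j=0,1,\dots,e-1$. By \eqref{eq:lead} the result has order at least $e$,
which proves (i). If $\ord f=m<0$, then by \eqref{eq:lead} each factor
$\theta-i$ multiplies the leading term by $\lambda(m)-i$. This is nonzero
because $\lambda(m)<0$, which proves (ii).
\end{proof}

\begin{prop}\label{prop}
Fix $v_0\in V^\reg$. For $f\in M^W$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $f$ is a polynomial;
\item[\rm(b)] for some $r$, we have $D_{\xi_1}\cdots D_{\xi_r}f=0$ for all
$\xi_1,\dots,\xi_r\in V$;
\item[\rm(c)] $\langle f,u\rangle$ is a polynomial for every solution $u$ of
\eqref{eq:u} near $v_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Conditions (b) and (c) are equivalent by \eqref{eq:pair}.

If (a) fails, then $f$ has a pole along some $H\in\A$. By
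Lemma~\ref{lem:local}(ii), $D_\nu^{qe}f\neq0$ for all $q$, so (b) fails.

Suppose that (a) holds. We may assume that $f$ is homogeneous, of degree
$d$. Put $g=D_{\xi_1}\cdots D_{\xi_r}f$ and fix $H\in\A$. Since
$V=\C\nu\oplus H$ and the $D_\xi$ commute, $g$ is a linear combination of
terms
\[
D_\nu^{\,i}\,(D_\nu^e)^q\,D_{\eta_1}\cdots D_{\eta_p}f,
\qquad 0\le i<e,\quad \eta_1,\dots,\eta_p\in H .
\]
By Lemma~\ref{lem:local}(i), only the factor $D_\nu^{\,i}$ can create a pole
along $H$, and this pole has order at most $i\le e-1$. So $Jg$ is a
polynomial, where $J=\prod_{H\in\A}\alpha_H^{e_H-1}$. It is homogeneous of
degree $\deg J+d-r$, and therefore zero as soon as $r>\deg J+d$.
\end{proof}

\section{Symmetries of fake degrees}

{\small Opdam's theorem now follows by comparing two graded spaces of
covariants.}
\vskip3mm

\begin{thm}[Fake degree symmetry, Opdam \cite{O2}]\label{thm:main}
Let $\tau$ be irreducible, and let $0\le b_C<e_C$ for all $C\in\mathcal C$.
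Then all solutions of the KZ equations with parameter $k_b$ are rational, so
that $\tau(k_b)$ is a representation of $W$, and
\[
F_{\chi_b\otimes\tau(k_b)}(T)=T^{N(\tau,b)}F_\tau(T),\qquad
N(\tau,b)=\sum_{C\in\mathcal C}|C|\sum_{j=0}^{b_C-1}
\Bigl(\frac{e_C\,n^\tau_{C,j}}{\dim E}-1\Bigr).
\]
\end{thm}

\begin{proof}
Choose $v_0\in V^\reg$ with trivial stabilizer, and let $U$ be the space of
solutions of \eqref{eq:u} near $v_0$. Choose $p\in P$ equal to $1$ at $v_0$
and to $0$ on the rest of its orbit. For $y\in E^*$, the invariant
polynomial map $f_y=\sum_{w\in W}w(p\otimes y)$ has the value $y$ at $v_0$.
If $u\in U$, then every $\langle f_y,u\rangle$ is a polynomial by
Proposition~\ref{prop}. Letting $y$ run through a basis, we see from
Cramer's rule that $u$ is rational. It has no poles in $V^\reg$, because it
continues along every path there. So $U\subset P^\reg\otimes E$. The
solutions of \eqref{eq:kz} form the space $\pi_b^{-1}U$, so by
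Definition~\ref{defn:tauk}, $W$ acts on $U$ by $\chi_b\otimes\tau(k_b)$.

A basis of $U$ forms a matrix that is invertible at every point of
$V^\reg$, hence invertible over $P^\reg$. Therefore
$f\mapsto\langle f,\cdot\,\rangle$ is a bijection $M\to\Hom(U,P^\reg)$, and
it commutes with $W$. By Proposition~\ref{prop} it restricts to an
isomorphism
\begin{equation}\label{eq:iso}
\Hom_W(E,P)=(P\otimes E^*)^W\ \xrightarrow{\ \sim\ }\ \Hom_W(U,P).
\end{equation}

The element $\sum_HA_H$ is central in $\C[W]$, so it acts on $E$ by the
scalar
\[
\frac1{\dim E}\sum_{H\in\A}\sum_{j=0}^{e_H-1}c_{H,j}\,n^\tau_{H,j}
=\sum_{H\in\A}\Bigl(\frac{e_H}{\dim E}\sum_{j<b_H}n^\tau_{H,j}-b_H\Bigr)
=N(\tau,b).
\]
Taking $\xi=v$ at the point $v$ in \eqref{eq:u}, we find that every $u\in U$
is homogeneous of degree $N(\tau,b)$. So \eqref{eq:iso} identifies
$\Hom_W(E,P_d)$ with $\Hom_W(U,P_{d+N(\tau,b)})$ for every $d\in\Z$. The
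theorem follows from \eqref{eq:fake}.
\end{proof}

\section{Applications}

{\small We record two known consequences: the symmetry for arbitrary
permutations of the local exponents, and palindromicity.}
\vskip3mm

\begin{rem}
The values of the $c_{H,j}$ entered the proof only through \eqref{eq:perm}
and the computation of the exponent. So let $\rho_C$ be any permutation of
$\{0,\dots,e_C-1\}$ for each $C$, and let $A_H$ act on $E_{H,j}$ by
$c_{H,j}=\rho_H(j)-j$. Then \eqref{eq:perm} holds, and \eqref{eq:u} is the KZ
system with $k_{C,j}=(j-\rho_C(j))/e_C$. For irreducible $\tau$ the same
proof shows that $\tau(k)$ is a representation of $W$, and that
\[
F_{\tau(k)}(T)=T^NF_\tau(T),\qquad
N=\frac1{\dim E}\sum_{C\in\mathcal C}|C|\sum_{j=0}^{e_C-1}
(\rho_C(j)-j)\,n^\tau_{C,j}.
\]
Theorem~\ref{thm:main} corresponds to the cyclic shifts. The twists by
general permutations were studied by Griffeth \cite[\S3]{Gr}, with the
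methods of \cite{BC}.
\end{rem}

\begin{cor}[Malle \cite{M}, Opdam \cite{O2}]
Let $\mathcal R$ be the set of reflections in $W$, let $\tau$ be irreducible
with character $\chi_\tau$, and take $b_C=1$ for all $C$. Then
\[
F_\tau(T)=T^{c}\,F_{\tau(k_b)^*}(T^{-1}),\qquad
c=\#\mathcal R-\sum_{r\in\mathcal R}\frac{\chi_\tau(r)}{\chi_\tau(1)} .
\]
\end{cor}

\begin{proof}
We use the classical facts that $W$ acts on $\C J$ by $\det$ and that
$\sum_i(d_i-1)=\#\mathcal R$. Here $\pi_b=J$, so $\chi_b=\det$. Since
$\sum_{w\in W_H}\chi_\tau(w)=e_Hn^\tau_{H,0}$, we have
$N(\tau,b)=\#\mathcal R-c$. By \eqref{eq:fake} and Molien's formula, any
representation $\sigma$ satisfies
\[
F_\sigma(T)=\frac{\prod_i(1-T^{d_i})}{|W|}
\sum_{w\in W}\frac{\chi_\sigma(w)}{\det(1-Tw)} .
\]
Replacing $T$ by $T^{-1}$ and $w$ by $w^{-1}$ gives
$F_{\det\otimes\sigma}(T)=T^{\#\mathcal R}F_{\sigma^*}(T^{-1})$. Take
$\sigma=\tau(k_b)$ and apply Theorem~\ref{thm:main}.
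\end{proof}

\end{document}
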